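\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[linkcolor=blue,colorlinks=true]{hyperref}
\usepackage{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\f}{\frac}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\hat{\cal S}_p}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\begin{titlepage}
\vspace*{25mm}
\begin{center}
{\large\bf The functional integral for the S-matrix of Liouville theory\\[2mm]
at real momentum and finite coupling}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{15mm}
\centerline{\bf Abstract}
\vspace{5mm}
\noindent
Jorjadze and Theisen proposed that the chiral $S$-matrix of Liouville theory on a cylinder is generated
by a non-local field theory on a circle. So far this has been established only for a discrete set of
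imaginary momenta. We prove it for all physical momenta, non-perturbatively for $0<\hbar\leq1$, and
we evaluate the functional integral: every amplitude is an explicit finite sum of products of Beta
integrals. For $\hbar>1$ the same formula holds if the potential is defined as the dual, atomic,
multiplicative chaos, and no potential without atoms can replace it. We also prove that all Feynman
diagrams of the theory are finite and that the loop expansion at level $L$ converges to the exact
amplitude for $\hbar<\sqrt{1+p^2}/L$. As an application we obtain the exact high-energy limit of the
amplitudes, which is not analytic at $\hbar=1$.
\end{titlepage}

\tableofcontents
\bigskip\hrule

\section{Introduction and summary}

Liouville theory on a cylinder is one of the few interacting field theories whose scattering problem
can be posed exactly. The field becomes free in the far past and in the far future, and conservation of
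the Virasoro charges determines the transition between the two Fock spaces up to a known scalar factor,
the reflection amplitude \cite{ZZ,Teschner}. This description has since been derived from the
probabilistic construction of the theory \cite{BGKRV}. It characterises the $S$-matrix as the solution
of a linear system whose size grows quickly with the level.

A different description was proposed by Jorjadze and Theisen \cite{JT}. They found that the
semiclassical amplitudes of one chiral sector at momentum $p$ are the tree diagrams of the action
\be\label{action}
S(\vp)=\int_0^{2\pi}\f{\dd x}{2\pi}\Big(\tfrac12\,\vp\sqrt{-\p_x^2}\,\vp+i\,p\,e^{\vp}\Big)\,,
\ee
and they conjectured that the generating functional $\tilde F_q$ of the quantum amplitudes is
\be\label{proposal}
e^{\f{i}{\hbar}\tilde F_q(j)}=\int\! D\vp\,
\exp\Big[-\f1\hbar\Big(S(\vp)-\sum_{n\in\mathbb Z}j_n\vp_{-n}\Big)\Big]\,,\qquad j_0=ip\,.
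\ee
Here the potential is normal ordered, and the integral is normalised to one when the sources $j_n$,
$n\neq0$, vanish. They tested this for several amplitudes at one loop, and numerically for two
amplitudes at two loops.

The strongest later result that we know of concerns the imaginary momenta $p=iN\hbar$, with $N$ a
positive integer. There \eqref{proposal} reduces to an $N$-fold Coulomb integral \cite{JT2}, and
Jorjadze, Razmadze and Theisen derived the same integral from the operator relation between the
asymptotic fields \cite{JRS}. They left open both its evaluation and its continuation to real $p$.
These momenta do not determine the functional integral at real $p$. They probe the integer
moments of the integrated potential, and only finitely many of those exist at a given $\hbar$.

In this paper we prove \eqref{proposal} at real momentum and compute both sides. There are three results.
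The first is the formula \eqref{main}, which gives every $S$-matrix element, for all real $p$ and all
$\hbar>0$, as the average of an explicit polynomial over decoupled variables in the unit disc. It
involves neither a recursion nor a matrix inversion. The second is that the functional integral,
defined without perturbation theory, equals the $S$-matrix between all normalisable coherent states.
For $\hbar\leq1$ the potential is the Gaussian multiplicative chaos of $\vp$. For $\hbar>1$ the normal
ordered exponential vanishes, and we determine what has to replace it. The third result concerns the
Feynman rules of \cite{JT}. Every diagram converges absolutely, the sum of the $\ell$-loop diagrams is
the coefficient of $\hbar^\ell$ in the exact amplitude for every $\ell$, and the loop expansion has a
non-zero radius of convergence.

We draw two consequences. One is the high-energy limit \eqref{hard} of the exact amplitudes. The other
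is that the supercritical circular $\beta$-ensemble measure is the dual chaos. This relation was expected, but left
open, by Chhaibi and Najnudel \cite{CN}.

The decoupled variables are the Verblunsky coefficients of the measure $e^{\vp}\dd x$. We rely on two
theorems about them: that of Killip and Nenciu for the circular ensembles \cite{KN}, and that of Chhaibi and
Najnudel for multiplicative chaos \cite{CN}. The latter authors already noted that their theorem gives access to
mixed moments of the chaos. The new step is to show that these moments solve the Virasoro conditions of
the scattering problem. It uses the familiar relation between $\beta$-ensembles and the Virasoro algebra;
see e.g.~\cite{AMOS}. Continuation in the number of particles has been used as a replica heuristic for
closely related averages \cite{FB,CRS,FLD}. Here it is justified, because we first show that the quantities
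to be continued are rational functions. The $S$-matrix is also known in algebraic form as the instanton
$R$-matrix \cite{MO,LV,GN}, and we comment on this in Section \ref{examples}.

Section \ref{setup} defines the $S$-matrix and derives the equations for its normal symbol. They are
solved in Section \ref{exact}. Section \ref{integral} treats the functional integral and the high-energy
limit, and Section \ref{loops} the loop expansion. Two short computations are given in the appendices.

\section{Asymptotic fields and the normal symbol}\label{setup}

We use the conventions of \cite{JT} and the abbreviations
\be\label{abbr}
\eta=1+\hbar\,,\qquad \ka=i\,p\,,\qquad s=-\ka/\hbar\,.
\ee
The chiral Fock space is built on a vacuum $|0\rangle$ by oscillators with
$[\hat a^{\phantom\dagger}_m,\hat a_n^\dag]=\f12\hbar\,m\,\delta_{mn}$, $m,n>0$. The Virasoro generators of
the $in$-field are $\hat L_0=\f14(p^2+\eta^2)+2\sum_{k>0}\hat a_k^\dag\hat a^{\phantom\dagger}_k$,
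\be\label{Vir}
\hat L_{-m}(p)=(p-im\eta)\,\hat a_m^\dag+\sum_{k=1}^{m-1}\hat a_k^\dag\,\hat a_{m-k}^\dag
+2\sum_{k>0}\hat a_{m+k}^\dag\,\hat a^{\phantom\dagger}_k\,,
\ee
and $\hat L_m=\hat L_{-m}^\dag$. For the $out$-field $p$ changes sign. With the reflection amplitude
factored out, the chiral $S$-matrix is defined by \cite{ZZ,JT}
\be\label{defS}
\Sp\,|0\rangle=|0\rangle\,,\qquad \Sp\,\hat L_n(p)=\hat L_n(-p)\,\Sp\,.
\ee
The operators $\hat L_n/\hbar$ have central charge $1+6\eta^2/\hbar>1$, and the vacuum has weight
$(p^2+\eta^2)/4\hbar>0$. The corresponding Verma module is irreducible \cite{KR}, so the ordered monomials
in the $\hat L_{-m}(p)$, applied to $|0\rangle$, form a basis at each level. Their Gram matrix is even in
$p$. Hence $\Sp$ exists and is unitary, and it is already fixed by the conditions \eqref{defS} with $n<0$.

Let $|a\rangle=\exp\big(\f2\hbar\sum_{m>0}\f1m a_m\hat a_m^\dag\big)|0\rangle$, and let $\langle b^*|$ be
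the adjoint of $|b\rangle$. These states are normalisable if $\sum_m(|a_m|^2+|b_m|^2)/m<\infty$.
The sources of \cite{JT} and a convenient rescaling of them are
\be\label{sources}
j_m=2i\,a_m\,,\qquad j_{-m}=-2i\,b_m^*\,,\qquad h_n=\f{j_n}{|n|}\,,\qquad
h(x)=\sum_{n\neq0}h_n\,z^n\,,\quad z=e^{-ix}\,.
\ee
The normal symbol $U$ is defined by
\be\label{symbol}
\langle b^*|\,\Sp\,|a\rangle=\exp\Big(\f2\hbar\sum_{m>0}\f{b_m^*a_m}{m}\Big)\,U_{\ka,\hbar}(h)\,.
\ee
In \cite{JT} the left hand side is written as $e^{iF_q/\hbar}$, and
$\tilde F_q=F_q-2i\sum_{m>0}b_m^*a_m/m$. Therefore
\be\label{Ftilde}
i\,\tilde F_q(j)=\sum_{m>0}\f{j_m\,j_{-m}}{m}+\hbar\,\log U_{\ka,\hbar}(h)\,.
\ee
The connected amplitude $\tilde f_{n_1\dots n_r}$ is the derivative of $\tilde F_q$ with respect to
$j_{n_1},\dots,j_{n_r}$ at $j=0$. It vanishes unless $\sum_i n_i=0$. We call such a set of indices neutral,
and we call $L=\f12\sum_i|n_i|$ its level.

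We now express \eqref{defS} in terms of $U$, with $\p_n=\p/\p h_n$. Oscillators which stand to the left of
$\Sp$ act on $U$ as $\hat a_k^\dag\to b_k^*$ and $\hat a_k\to a_k-i\hbar\,\p_{-k}$. Those to its right act as
$\hat a_k^\dag\to b_k^*+i\hbar\,\p_k$ and $\hat a_k\to a_k$. The symbol of
$\Sp\hat L_{-m}(p)-\hat L_{-m}(-p)\Sp$ is thus obtained by applying to $U$ the operator
\be
2p\,b_m^*+i\hbar(p-im\eta)\p_m+\sum_{k=1}^{m-1}\big(2i\hbar\,b_k^*-\hbar^2\p_k\big)\p_{m-k}
+2i\hbar\sum_{k>0}\big(a_k\,\p_{m+k}+b^*_{m+k}\,\p_{-k}\big)\,.
\ee
Inserting $2ia_k=k\,h_k$ and $2ib_k^*=-k\,h_{-k}$ and dividing by $\hbar$, we find for $m>0$
\be\label{Ward}
\Big[(\ka+m\eta)\,\p_m-\hbar\sum_{k=1}^{m-1}\p_k\,\p_{m-k}
+\sum_{n\neq0,-m}n\,h_n\,\p_{m+n}+\f{\ka\,m}{\hbar}\,h_{-m}\Big]\,U=0\,.
\ee
A formal power series with constant term one and only neutral monomials is the symbol of an operator
which preserves the level and the vacuum. By the uniqueness of $\Sp$, exactly one such series solves
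\eqref{Ward}. The equations are invariant under $(\ka,\hbar,h)\mapsto(\ka/\hbar,1/\hbar,h/\hbar)$, which gives
the usual self-duality of Liouville theory in the form
\be\label{duality}
U_{\ka,\hbar}(h)=U_{\ka/\hbar,\,1/\hbar}(h/\hbar)\,.
\ee

\section{Exact S-matrix}\label{exact}

\subsection{Decoupled variables}\label{variables}

Let $\nu$ be a probability measure on the circle. We write $\nu(f)=\int f\,\dd\nu$ and $c_n=\nu(z^n)$. Let
$\Phi_m(z)$ be its monic orthogonal polynomials and set $v_m=\Phi_m(0)$. Then $v_0=1$, and $|v_m|<1$ for
$m\geq1$ as long as the support of $\nu$ has more than $m$ points. Up to a sign, complex conjugation and a
shift of the index, these are the Verblunsky coefficients of $\nu$ \cite{Simon}. As recalled in
Appendix \ref{AppA}, they give the Fourier modes through
\be\label{cn}
c_n=(H^n)_{00}\,,\quad c_{-n}=\bar c_n\quad(n\geq0)\,,\qquad
H_{lk}=\begin{cases}\delta_{l,k+1}-\bar v_l\,v_{k+1}&0\leq l\leq k+1\,,\\ 0&l>k+1\,,\end{cases}
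\ee
with $k\geq0$. The mode $c_n$ is a polynomial in $v_1,\dots,v_{|n|}$ and their conjugates. Its degree in each pair
$(v_m,\bar v_m)$ is at most $|n|$. For instance,
\be\label{c12}
c_1=-v_1\,,\qquad c_2=v_1^2-v_2\,(1-|v_1|^2)\,.
\ee

The reason for introducing these variables can be seen classically. If $\vp$ is smooth with zero mean
and $\dd\nu\propto e^\vp\dd x$, the two Szeg\H o theorems \cite{Simon} give
\be
\sum_{m>0}m\,|\vp_m|^2+\ka\,\log\int_0^{2\pi}\f{\dd x}{2\pi}\,e^{\vp}
=-\sum_{m>0}(m+\ka)\,\log\big(1-|v_m|^2\big)\,.
\ee
The left hand side is what remains of the action \eqref{action} after the zero mode is eliminated.
On the right hand side the interaction between different $m$ has disappeared. We use this only as motivation for
the following definition. For a polynomial $P$ in $v_1,\dots,v_L$ and their conjugates, let
\be\label{average}
\langle P\rangle=\int_{|v_m|<1}\ \prod_{m=1}^{L}\Big[\f{m+\ka}{\pi\hbar}\,
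\big(1-|v_m|^2\big)^{\f{m+\ka}{\hbar}-1}\,\dd^2v_m\Big]\,P\,.
\ee
The integral converges absolutely for real $p$ and all $\hbar>0$. On monomials it is a product of
Beta integrals,
\be\label{monomials}
\Big\langle\prod_m v_m^{k_m}\,\bar v_m^{\,k'_m}\Big\rangle
=\prod_m\delta_{k_mk'_m}\prod_{l=1}^{k_m}\f{l\,\hbar}{d_{ml}}\,,\qquad d_{ml}=\ka+m+l\,\hbar\,.
\ee
We take \eqref{monomials} as the definition of $\langle P\rangle$ for complex $\ka$ and $\hbar$.

Our first result is that {\it for all real $p$ and all $\hbar>0$}
\be\label{main}
\boxed{\ \p_{n_1}\cdots\p_{n_r}U_{\ka,\hbar}\Big|_{h=0}
=\sum_{\cal P}s(s-1)\cdots(s-|{\cal P}|+1)\,\Big\langle\prod_{B\in{\cal P}}c_{n_B}\Big\rangle\,.\ }
\ee
The sum runs over the partitions $\cal P$ of the set $\{1,\dots,r\}$ into non-empty blocks $B$,
$|{\cal P}|$ is the number of blocks, and $n_B=\sum_{i\in B}n_i$. By the chain rule, the sum without the average is the
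corresponding derivative of $\nu(e^h)^s$. So \eqref{main} is the equality of Taylor series
\be\label{main2}
U_{\ka,\hbar}(h)=\big\langle\,\nu(e^h)^{s}\,\big\rangle\,.
\ee

Until it is proved, we denote the series on the right hand side by $W_{\ka,\hbar}(h)$. Under
$v_m\mapsto e^{imt}v_m$ the average is invariant, while $H_{lk}\mapsto e^{i(k+1-l)t}H_{lk}$ and hence
$c_n\mapsto e^{int}c_n$. Thus $W$ contains only neutral monomials, and $W(0)=1$. At level $L$ one has
$|n_B|\leq L$ and $\sum_B|n_B|\leq2L$, so only terms with $m\leq L$ and $k_m\leq L$ contribute to
\eqref{monomials}. Each coefficient of $W$ is therefore a polynomial in $s$ and in the ratios
\be\label{poles}
\hbar/d_{ml}\,,\qquad 1\leq m,l\leq L\,.
\ee
In particular it is rational in $\ka$ and $\hbar$. It remains to show that $W$ solves \eqref{Ward}.

\subsection{Relation to the circular ensemble}\label{ensemble}

Consider $N$ points $z_i=e^{-ix_i}$ with probability density proportional to
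$\prod_{i<k}|z_i-z_k|^{2\theta}$, where $\theta>0$. We denote the expectation by $\E_{N,\theta}$.
Attach to the points weights $w_i>0$ with $\sum_iw_i=1$, independent of the points and with density proportional to
$\prod_iw_i^{\theta-1}$. The theorem of Killip and Nenciu \cite[Proposition 4.2]{KN} states that the
coefficients $v_1,\dots,v_{N-1}$ of the measure $\nu=\sum_iw_i\,\delta_{z_i}$ are independent, with
densities proportional to $(1-|v_m|^2)^{\theta(N-m)-1}$ on the disc. This is the weight in \eqref{average} at
\be\label{special}
\ka=-N\,,\qquad\hbar=-1/\theta\,,\qquad s=-N\theta\,.
\ee
At these values, and at levels $L<N$, the series $W$ is therefore the expectation of
$\big(\sum_iw_i\,e^{h(x_i)}\big)^{-N\theta}$. The exponent is exactly the one for which the weights can be
integrated out by Feynman's parameter formula
\be
\f{\Gamma(N\theta)}{\Gamma(\theta)^N}\int_{w_i>0}
\f{\delta\big(1-\sum_iw_i\big)\prod_iw_i^{\theta-1}\dd w_i}{\big(\sum_iw_i\,y_i\big)^{N\theta}}
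=\prod_iy_i^{-\theta}\,,\qquad y_i>0\,.
\ee
We obtain
\be\label{Coulomb}
W_{-N,\,-1/\theta}(h)=\E_{N,\theta}\exp\Big(-\theta\sum_{i=1}^Nh(x_i)\Big)
\qquad\hbox{at all levels }L<N\,.
\ee

For $\theta>1$ the right hand side satisfies \eqref{Ward} with the parameters \eqref{special}. This is an
integration by parts, which is carried out in Appendix \ref{AppB}. Now insert $W$ into the left hand side of
\eqref{Ward} and consider the coefficient of one monomial in the $h_n$. It involves finitely many
coefficients of $W$, say of levels at most $L$, so it is a rational function of $(\ka,\hbar)$.
Its denominator does not vanish at \eqref{special} if $N>L$, because there $d_{ml}<0$. Its numerator
vanishes for all integers $N>L$ and all $\theta>1$. A polynomial with these zeros vanishes identically.
Hence $W$ solves \eqref{Ward} for real $p$ and $\hbar>0$, and uniqueness gives $W=U$. This proves
\eqref{main}.

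From now on $U_{\ka,\hbar}$ also denotes the rational continuation. The relations \eqref{duality} and
\eqref{Coulomb} hold for it.

\subsection{Amplitudes}\label{examples}

To illustrate \eqref{main} we work out the first two levels. From \eqref{c12} and \eqref{monomials},
\be
\langle|c_1|^2\rangle=\f{\hbar}{d_{11}}\,,\qquad
\langle c_1^2\,\bar c_2\rangle=\f{2\hbar^2}{d_{11}d_{12}}\,,\qquad
\langle|c_2|^2\rangle=\f{2\hbar^2}{d_{11}d_{12}}+\f{\hbar\,(1+\ka)}{d_{21}d_{12}}\,.
\ee
By \eqref{Ftilde}, the two-point amplitude for $n>0$ and the first three-point amplitude are
\be
\begin{aligned}
i\tilde f_{-n\,n}&=\f1n+\f{\hbar}{n^2}\Big[s+s(s-1)\langle|c_n|^2\rangle\Big]\,,\\[1mm]
i\tilde f_{-2\,1\,1}&=\f\hbar2\Big[s+s(s-1)\big\langle|c_2|^2+2|c_1|^2\big\rangle
+s(s-1)(s-2)\langle c_1^2\,\bar c_2\rangle\Big]\,.
\end{aligned}
\ee
This gives
\be\label{low}
i\tilde f_{-1\,1}=\f{\eta}{d_{11}}\,,\qquad
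i\tilde f_{-2\,2}=\f{\eta\,(2d_{11}^2+\hbar)}{2\,d_{11}d_{21}d_{12}}\,,\qquad
i\tilde f_{-2\,1\,1}=-\f{\eta\,\ka}{d_{11}d_{21}d_{12}}\,,
\ee
in agreement with the values found recursively in \cite{ZZ,JT}.

A second form of the solution follows from \eqref{Coulomb}. Let $P_\lambda$ and $Q_\lambda$ be the dual
Jack functions with parameter $\alpha=1/\theta$, regarded as polynomials in the power sums. They satisfy
\cite[Chapter VI.10]{Mac}
\be
\begin{aligned}
\exp\sum_{m>0}\f{\sigma_m\,t_m}{\alpha\,m}&=\sum_\lambda P_\lambda(\sigma)\,Q_\lambda(t)\,,\\
\E_{N,\theta}\big[P_\lambda(\sigma)\,Q_\mu(\bar\sigma)\big]
&=\delta_{\lambda\mu}\prod_{(m,l)\in\lambda}\f{N+\alpha(l-1)-(m-1)}{N+\alpha\,l-m}\,,
\end{aligned}
\ee
where $\sigma_m=\sum_iz_i^m$ and $(m,l)$ is the box in row $m$ and column $l$. Apply the first identity to the
positive and to the negative modes of $h$ in \eqref{Coulomb}, and then use the second. Both sides of the result are
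rational at each level, so
\be\label{Jack}
U_{\ka,\hbar}(h)=\sum_\lambda P_\lambda(2ib^*)\,Q_\lambda(-2ia)
\prod_{(m,l)\in\lambda}\f{d_{ml}-\eta}{d_{ml}}\,,\qquad\alpha=-\hbar\,.
\ee
At rational $\hbar$ single terms can be singular, and one takes the limit of the sum at fixed $|\lambda|$.
Formulas of this type, with Macdonald functions, were obtained by Garbali and Negu\c t for the
$R$-matrix of the quantum toroidal algebra \cite{GN}. We therefore do not claim \eqref{Jack} as a new
statement about the $R$-matrix. What will be new is that it evaluates the functional integral.

\section{Functional integral}\label{integral}

\subsection{The case $\hbar\leq1$}\label{weak}

We split off the zero mode $\vp_0$ and from now on write $\vp=\sum_{n\neq0}\vp_nz^n$ and
$\vp\cdot j=\sum_{n\neq0}\vp_{-n}j_n$. The kinetic term of \eqref{action} defines a real Gaussian field with
$\E\,\vp_n\vp_{-n}=\hbar/|n|$. For $\hbar<1$ its normal ordered exponential is the random measure
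\be\label{GMC}
M(\dd x)=\lim_{t\to1^-}(1-t^2)^\hbar\,\exp\Big(\sum_{n\neq0}t^{|n|}\vp_nz^n\Big)\f{\dd x}{2\pi}\,,
\ee
the Gaussian multiplicative chaos. At $\hbar=1$ one takes the critical chaos, which is the limit as
$\gamma\to1^-$ of $(1-\gamma)^{-1}$ times the chaos of $\gamma\vp$. Both limits exist in probability;
see \cite{CN} and the references there. The total mass $|M|$ is finite and positive. Under a smooth real shift
$\vp\to\vp+h$ one has $M\to e^hM$.

As usual in Liouville theory \cite{GL}, we do the integral over the zero mode first:
\be\label{zeromode}
\int_{-\infty}^{\infty}\dd\vp_0\,\exp\Big[\f\ka\hbar\big(\vp_0-e^{\vp_0}|M|\big)\Big]
=\Gamma(-s)\,\Big(\f\ka\hbar\Big)^{s}\,|M|^s\,.
\ee
It converges for ${\rm Re}\,\ka>0$, and for real $p\neq0$ it is understood as the boundary value. The
prefactor and the normalisation of $M$ cancel in the normalised integral. The right hand side of
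\eqref{proposal} is therefore
\be\label{Z}
Z(j)=\f{\E\big[\,|M|^{-ip/\hbar}\,e^{\vp\cdot j/\hbar}\,\big]}{\E\big[\,|M|^{-ip/\hbar}\,\big]}\,.
\ee
Our second result is that {\it for all real $p$ the denominator does not vanish and}
\be\label{theorem2}
\boxed{\ \langle b^*|\,\Sp\,|a\rangle=\exp\Big(-\f2\hbar\sum_{m>0}\f{b_m^*a_m}{m}\Big)\,Z(j)\ }
\ee
{\it for all normalisable coherent states.} By \eqref{symbol} and \eqref{Ftilde} this is the
conjecture \eqref{proposal}.

For the proof, and for any $\hbar>0$, let $\nu_*$ be the random probability measure whose coefficients $v_m$
are independent and distributed with the weights of \eqref{average} at $\ka=0$. Let
\be
X=\prod_{m>0}\f{e^{-\hbar/m}}{1-|v_m|^2}\,.
\ee
The product converges almost surely, since the $-\log(1-|v_m|^2)$ are independent exponential variables with
means $\hbar/m$. The theorem of Chhaibi and Najnudel \cite[Theorem 2.1]{CN}, with their
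$\gamma^2=2/\beta$ equal to our $\hbar$, states that for $0<\hbar\leq1$
\be\label{CNlaw}
M\ \hbox{ has the same law as }\ C_\hbar\,X\,\nu_*\,,
\ee
with a deterministic constant $C_\hbar>0$.

For real $p$ the exponent $s$ is imaginary. Bounded convergence and the product formula for the Gamma
function give
\be\label{FBformula}
\E\,X^s=\prod_{m>0}\f{e^{\ka/m}}{1+\ka/m}=e^{\gamma_E\ka}\,\Gamma(1+\ka)\neq0\,,
\ee
where $\gamma_E$ is Euler's constant. This is the Fyodorov--Bouchaud formula \cite{FB,Remy,CN}.
Up to constants, the factor $X^s$ multiplies the density of each $v_m$ by $(1-|v_m|^2)^{\ka/\hbar}$.
The variables on which a polynomial $P$ does not depend can be averaged separately, and so
\be\label{tilt}
\E\big[X^sP\big]=\E\big[X^s\big]\,\langle P\rangle\,.
\ee

Now let $j$ have finitely many modes, with $j_{-n}=\bar j_n$. The Gaussian shift formula replaces the source
by the shift $\vp\to\vp+h$, with $h$ as in \eqref{sources}. Together with \eqref{CNlaw} it gives
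\be\label{shift}
\exp\Big(-\f1\hbar\sum_{m>0}\f{j_mj_{-m}}{m}\Big)Z(j)
=\f{\E\big[M(e^h)^s\big]}{\E\big[|M|^s\big]}
=\f{\E\big[X^s\,\nu_*(e^h)^s\big]}{\E\big[X^s\big]}\,.
\ee
For complex $h$ with $\sup|e^h-1|<\f12$, the function $\nu_*(e^h)^s$ is holomorphic and bounded uniformly in
$\nu_*$. We may thus differentiate under the expectation. By \eqref{tilt} and \eqref{main2} the Taylor
series of \eqref{shift} is $U_{\ka,\hbar}(h)$. The two sides of \eqref{theorem2} therefore have the same
Taylor series in any finite set of modes. Both are entire in these modes, because $\Sp$ is unitary and
$|M|^s$ has modulus one. So they are equal for all finitely supported complex $j$.

Finally, truncate a general $j$ with $\sum_n|j_n|^2/|n|<\infty$. The truncated coherent states converge in norm, and the
exponentials $e^{\vp\cdot j/\hbar}$ converge in the mean. This completes the proof of \eqref{theorem2}.

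\subsection{The case $\hbar>1$}\label{strong}

For $\hbar>1$ the limit \eqref{GMC} is zero, and the potential needs another definition. The field
$\vp/\hbar$ has coupling $1/\hbar<1$, so its chaos $M'$ exists. The dual chaos of \cite{BJRV} is the random
measure $M$ which, for given $\vp$, satisfies
\be\label{dualchaos}
\E\big[e^{-M(f)}\,\big|\,\vp\big]=\exp\big(-M'(f^{1/\hbar})\big)\,,\qquad f\geq0\,.
\ee
It is purely atomic, and its conditional law transforms as $M\to e^hM$ under $\vp\to\vp+h$, as
is required of $e^\vp$. By \eqref{dualchaos}, $M(f)$ is distributed as $M'(f^{1/\hbar})^\hbar$ times an
independent positive stable variable of index $1/\hbar$. The Mellin transform of the latter is
$\Gamma(1-\hbar s)/\Gamma(1-s)$, and so for $f>0$
\be\label{stable}
\E\big[M(f)^s\,\big|\,\vp\big]=\f{\Gamma(1+\ka)}{\Gamma(1-s)}\;M'(f^{1/\hbar})^{-\ka}\,.
\ee
With this $M$, the functional \eqref{Z} is that of Section \ref{weak} at coupling $1/\hbar$, momentum $p/\hbar$
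and source $j/\hbar$. The Gaussian factor in \eqref{shift} is invariant under this substitution, and so is
$U$ by \eqref{duality}. Hence \eqref{theorem2} {\it holds for $\hbar>1$ with the potential} \eqref{dualchaos}.

There is little freedom in this choice. Let $M$ be any finite, non-zero, positive random measure
which transforms as $e^\vp$ under shifts and satisfies \eqref{theorem2} for small real $p$. By the shift
formula, $\E[M(e^h)^s]$ has the Taylor series $\E[|M|^s]\,U(h)$. Expand it by the chain rule in the
modes $c_n$ of $M/|M|$ and compare with \eqref{main}. The term with $r$ blocks has the coefficient
$s(s-1)\cdots(s-r+1)$, which is non-zero for $p\neq0$, and all other terms have fewer factors. Induction on $r$ gives
\be\label{moments}
\E\big[\,|M|^s\,c_{n_1}\cdots c_{n_r}\big]=\E\big[|M|^s\big]\,\langle c_{n_1}\cdots c_{n_r}\rangle\,.
\ee
Let $p\to0$. The $c_n$ are bounded, so their joint moments determine their law, and we conclude that
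$M/|M|$ has the law of $\nu_*$. This applies in particular to \eqref{dualchaos}. For $\hbar>1$ every such
potential is therefore purely atomic.

For \eqref{dualchaos} itself, \eqref{moments} holds for all real $p$. Applying \eqref{CNlaw} and \eqref{FBformula} to $M'$, we
see that $\E\,|M'|^{-\ka}$ equals $\Gamma(1-s)$ times a positive constant to the power $s$. By \eqref{stable},
$\E\,|M|^s=C_\hbar^s\,\E X^s$ for some $C_\hbar>0$. Then \eqref{moments} and \eqref{tilt} show that the pairs
$(\log|M|,\,M/|M|)$ and $(\log C_\hbar X,\,\nu_*)$ give the same expectation to every product of a plane
wave in the first entry and a polynomial in the $c_n$. They thus have the same law. In other words,
{\it \eqref{CNlaw} extends to $\hbar>1$, i.e.~to $\beta<2$, with $M$ the dual chaos.} This is the relation
anticipated in \cite[Section 2]{CN}.

\subsection{High-energy amplitudes}\label{high}

The functional integral also controls a regime which is hard to reach level by level. Fix $p$ and $r$, and
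let the neutral indices $n_1,\dots,n_r$ grow in such a way that $|n_B|\to\infty$ for every non-empty proper
subset $B$. Eventually no such subset is neutral, and then the corresponding derivatives of $U$ and of $\log U$
coincide.

For $\hbar<1$, Garban and Vargas proved that the Fourier modes of $M$ tend to zero almost surely \cite{GV}.
Since $|c_n|\leq1$, bounded convergence in \eqref{moments} shows that all terms of \eqref{main} with more
than one block tend to zero. The term with one block is $s$. For $\hbar>1$, \eqref{duality} turns this limit into
$-\ka\,\hbar^{-r}$. From \eqref{Ftilde} we obtain, for $r\geq3$,
\be\label{hard}
|n_1\cdots n_r|\ \tilde f_{n_1\dots n_r}\ \longrightarrow\
\begin{cases}-p&\hbar<1\,,\\ -p\,\hbar^{1-r}&\hbar>1\,.\end{cases}
\ee
The same argument for $r=2$ gives the amplitude for one quantum of energy $n$ to be reflected as one quantum,
\be
2n\,i\tilde f_{-n\,n}-1=1-\f{2ip}{n\,\max(1,\hbar)}+o(1/n)\,.
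\ee
For $\hbar<1$ only the tree-level contact vertex survives, with no quantum correction. Each amplitude
is rational in $\hbar$ and regular for $\hbar>0$, but the limit is not analytic at $\hbar=1$. The point $\hbar=1$
itself is covered if one uses the decay of the Fourier modes of the critical chaos, obtained in the recent
preprint \cite{CCFG}.

\section{Loop expansion}\label{loops}

The Feynman rules of \cite{JT} are organised differently from \eqref{Z}. Every line carries an integer $n$,
which may be zero on internal lines, and a propagator $\Delta(n)=1/(|n|+\ka)$. Every vertex has valence at least three,
conserves $n$ and carries a factor $-\ka$. No line may join a vertex to itself. Fix neutral external indices
$n_1,\dots,n_r$ of level $L$, and let $A_\ell(\ka)$ be the sum of the finitely many connected $\ell$-loop
diagrams, with their symmetry factors. Our third result is that {\it for real $p\neq0$ every diagram converges
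absolutely and}
\be\label{theorem3}
\boxed{\ i\tilde f_{n_1\dots n_r}=\sum_{\ell\geq0}\hbar^\ell A_\ell(ip)\qquad\hbox{for}\quad
|\hbar|<\f{\sqrt{1+p^2}}{L}\,.\ }
\ee
We denote by $A_{\ell,K}$ the same sum with all lines restricted to $|n|\leq K$, where $K\geq L$.

\subsection{Finiteness of the diagrams}\label{finite}

On compact subsets of $\Omega=\mathbb C\setminus\{0,-1,-2,\dots\}$ the propagator is bounded by a
constant times $(1+|n|)^{-1}$. Let $D_K(x)=\sum_{|n|\leq K}e^{inx}/(1+|n|)$, and consider a diagram with $I$
internal lines. The truncated sum of $\prod_e(1+|n_e|)^{-1}$ over the internal labels is an integral over the
positions of the vertices, with measure $\prod_u\dd x_u/2\pi$. Up to a phase, the integrand is a product of $I$ factors
$D_K(x_u-x_{u'})$, each with $u\neq u'$. Take $q=\max(I,2)$ and $1/q+1/q'=1$. By the inequalities of H\"older
and Hausdorff--Young, the sum is at most
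\be\label{HY}
\|D_K\|_q^I\leq\Big(\sum_{n\in\mathbb Z}(1+|n|)^{-q'}\Big)^{I/q'}<\infty\,,
\ee
uniformly in $K$. Thus every diagram converges absolutely, and $A_{\ell,K}\to A_\ell$ uniformly on compact
subsets of $\Omega$. This proves the finiteness which was assumed in \cite{JT}.

\subsection{Summation of the diagrams}\label{summation}

We proceed in three steps. We first rearrange the diagrams at finite $K$. Let $\ka>0$ and consider the
finite-dimensional integral over $\vp_0$ and the modes with $0<|n|\leq K$, with weight
\be\label{cutoff}
\exp\Big[-\f1\hbar\Big(\sum_{m=1}^Km|\vp_m|^2+\ka\,C\!\int_0^{2\pi}\!\f{\dd x}{2\pi}\,e^{\vp_0+\vp}
-\ka\,\vp_0-\vp\cdot j\Big)\Big]\,.
\ee
Call it $Z_K(j)$ after normalising it to $Z_K(0)=1$. A shift of $\vp_0$ shows that it does not depend on
the constant $C>0$. For $C=1$ and $j=0$ the action is strictly convex with its minimum at the origin. Laplace's method thus
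gives an asymptotic expansion in $\hbar$ for each Taylor coefficient of $\hbar\log Z_K$. We compute it in two ways.

Choose $C=\exp\big(-\f\hbar2\sum_{|n|\leq K}\Delta(n)\big)$. Then $C\,e^{\vp_0+\vp}$ is the exponential, normal
ordered with respect to the covariance $\hbar\Delta$. Its linear term cancels $-\ka\vp_0$, its quadratic term
completes the propagator to $\Delta$, and the higher terms give vertices without self-contractions. The
expansion is $\sum_\ell\hbar^\ell A_{\ell,K}$.

Alternatively, integrate over $\vp_0$ with \eqref{zeromode}. This leaves the convex interaction $\ka V(\vp)$, where
\be
V(\vp)=\log\int_0^{2\pi}\f{\dd x}{2\pi}\,e^{\vp}=\sum_{m>0}|\vp_m|^2+{\cal O}(\vp^3)\,.
\ee
The diagrams now have propagators $\Delta(n)$ with $n\neq0$. Their vertices are the terms of degree at least three in $-\ka V$,
and self-contractions are allowed. Asymptotic expansions are unique, so the $\ell$-loop diagrams again sum to the
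rational function $A_{\ell,K}$. This second form shows that $A_{\ell,K}$ is holomorphic for $|\ka|<1$. Expanding it in
$\ka$ amounts to treating the quadratic part of $V$ as a vertex as well. The propagator is then $1/|n|$, and
the external lines convert $j_n$ into $h_n$. As a formal series in $\ka$ and $\hbar$, the sum
$\sum_\ell\hbar^\ell A_{\ell,K}$ is therefore obtained from \eqref{Ftilde} if $U$ is replaced by
\be\label{UK}
U_K(h)=\f{\E\,e^{sV(\vp+h)}}{\E\,e^{sV(\vp)}}\,.
\ee
Here $\vp$ is the truncated Gaussian field, and the exponentials are expanded in $\vp$ and $h$ and averaged term by term.

In the second step we remove the cutoff in \eqref{UK}, at fixed $s$ and order by order in $\hbar$. Since $V$ starts
at second order, the coefficient of $\hbar^k h_{n_1}\cdots h_{n_r}$ in $U_K$ is a polynomial in $s$ of degree at
most $k+r/2$, for every $K$. If $s=N$ is a positive integer, the Gaussian average can be done and gives
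\be
U_K(h)\propto\int\prod_{i=1}^N\Big(\f{\dd x_i}{2\pi}\,e^{h(x_i)}\Big)
\exp\Big(\hbar\sum_{i<k}G_K(x_i-x_k)\Big)\,,\qquad G_K(x)=\sum_{0<|n|\leq K}\f{e^{inx}}{|n|}\,.
\ee
By the Hausdorff--Young inequality, $G_K\to-2\log|1-e^{ix}|$ in every $L^q$ with $q<\infty$. By H\"older's
inequality each coefficient in $\hbar$ and $h$ then converges to that of the normalised integral with weight
$\prod_{i<k}|z_i-z_k|^{-2\hbar}$. This integral is analytic near $\hbar=0$. For small $\hbar=-\theta<0$ and at levels below $N$,
\eqref{Coulomb} and \eqref{duality} identify it as
\be
\E_{N,\theta}\exp\sum_ih(x_i)=U_{-N,\,1/\hbar}(h/\hbar)=U_{-N\hbar,\,\hbar}(h)\,.
\ee
On the other hand, $d_{ml}=m+(l-s)\hbar$. By \eqref{poles}, the coefficients in $\hbar$ and $h$ of the exact symbol
$U_{-s\hbar,\hbar}$ are also polynomials in $s$. If polynomials of bounded degree converge at infinitely many
points to the values of a given polynomial, they converge to it coefficient by coefficient. Hence $U_K\to U$,
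and also $\log U_K\to\log U$, for every coefficient in $s$, $\hbar$ and $h$.

In the third step we return to fixed $\ka$. By \eqref{poles}, $\hbar^r\tilde f_{n_1\dots n_r}$ is a
polynomial in $\ka$ and $\hbar$ divided by a product of factors $d_{ml}$, so it has a convergent double
expansion at the origin. The substitution $\ka^k\hbar^\ell=(-s)^k\hbar^{k+\ell}$ maps different monomials to
different monomials. The second step therefore shows that the coefficient of $\ka^k\hbar^\ell$ in $i\tilde f$
vanishes for $\ell<0$, and that for $\ell\geq0$ it is the limit of the coefficient of $\ka^k$ in $A_{\ell,K}$. The functions
$A_{\ell,K}$ are holomorphic in the unit disc, and by Section \ref{finite} they converge uniformly on
$|\ka|=\f12$. They thus converge uniformly inside this circle, together with their Taylor coefficients.
It follows that $A_\ell(\ka)$ is the coefficient of $\hbar^\ell$ in $i\tilde f$ for small $\ka\neq0$. Both are
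holomorphic on the connected set $\Omega$, so they agree on all of it.

We have also shown that $\tilde f$ has no pole at $\hbar=0$. Its only possible poles are at $\hbar=-(m+ip)/l$ with
$1\leq m,l\leq L$, and their modulus is at least $\sqrt{1+p^2}/L$. This proves \eqref{theorem3}. The bound
is attained by the amplitudes $\tilde f_{-1\,1}$ and $\tilde f_{-2\,1\,1}$ in \eqref{low}. Note that each
$A_\ell$, although it is defined by $\ell$-fold infinite sums, is a rational function of $p$, with poles only at
$ip=-1,\dots,-L$.

\section{Conclusions}

We have shown that the one-dimensional theory \eqref{action} generates the chiral $S$-matrix of Liouville theory at
physical momenta, both as a functional integral at finite coupling and as a sum of Feynman diagrams. The
theory can be solved because it decouples in the Verblunsky coefficients of its potential. The momentum enters their
distribution only through the shift $m\to m+ip$, and the amplitudes at level $L$ depend only on the first $L$ of them.
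This gives the complete quantum generating functional asked for in \cite{JT}, and the continuation to real
momenta asked for in \cite{JRS}.

The self-dual point $\hbar=1$ is not visible in any single amplitude. It appears in the high-energy limit and in
the nature of the potential, which has to be atomic for $\hbar>1$. In that range the potential is defined by
\eqref{dualchaos}, and we make no claim about the limit of the integral with a mode cutoff.

Similar actions have been constructed semiclassically for the $SL(2,\mathbb R)/U(1)$ model and for $SL(3,\mathbb R)$
Toda theory \cite{DJM}. Our arguments do not cover them, and it would be interesting to know whether they also
possess decoupled variables.

\appendix

\section{Fourier modes and orthogonal polynomials}\label{AppA}

Formula \eqref{cn} is a rescaled form of the standard Hessenberg representation \cite{Simon}. Let
$\Phi_k^*(z)=z^k\,\overline{\Phi_k(1/\bar z)}$, and let $\|\cdot\|$ be the norm in $L^2(\nu)$. The Szeg\H o
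recursion reads
\be
z\,\Phi_k=\Phi_{k+1}-v_{k+1}\Phi_k^*\,,\qquad\|\Phi_{k+1}\|^2=\big(1-|v_{k+1}|^2\big)\,\|\Phi_k\|^2\,.
\ee
The polynomial $\Phi_k^*$ is orthogonal to $z,\dots,z^k$, and $\nu(\Phi_k^*)=\|\Phi_k\|^2$. Hence
$\nu(\bar\Phi_l\,\Phi_k^*)=\bar v_l\,\|\Phi_k\|^2$ for $l\leq k$. In terms of $\Psi_k=\Phi_k/\|\Phi_k\|^2$ this gives
\be
z\,\Psi_k=\big(1-|v_{k+1}|^2\big)\Psi_{k+1}-v_{k+1}\sum_{l=0}^k\bar v_l\,\Psi_l=\sum_lH_{lk}\,\Psi_l\,.
\ee
Since $\Psi_0=1$ and $\nu(\Psi_l)=\delta_{l0}$, we get $\nu(z^n)=(H^n)_{00}$. For a measure with $N$ atoms
the derivation is valid for $n<N$, which is the range used in Section \ref{ensemble}.

The entry $(H^n)_{00}$ is a sum over closed paths of $n$ steps which start at $0$ and rise by at most one unit per
step. Such a path stays below height $n$, so only $v_1,\dots,v_n$ occur. The variable $v_m$ appears only in
column $m-1$ of $H$, and $\bar v_m$ only in row $m$. The degree in the pair $(v_m,\bar v_m)$ is thus at most
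the number of visits to the heights $m-1$ and $m$, which is at most $n$.

\section{Ward identity of the circular ensemble}\label{AppB}

Let $\theta>1$, so that $w=\prod_{i<k}|z_i-z_k|^{2\theta}\prod_ie^{-\theta h(x_i)}$ is continuously
differentiable on the torus. With $z_i\p_{z_i}=i\,\p_{x_i}$ one has
\be
z_i\p_{z_i}\log w=\theta\sum_{k\neq i}\f{z_i+z_k}{z_i-z_k}-\theta\sum_{n\neq0}n\,h_n\,z_i^n\,.
\ee
For $m>0$ and $\sigma_n=\sum_iz_i^n$, symmetrisation gives
\be
\sum_{i\neq k}z_i^m\,\f{z_i+z_k}{z_i-z_k}
=\f12\sum_{i\neq k}(z_i+z_k)\,\f{z_i^m-z_k^m}{z_i-z_k}
=(N-m)\,\sigma_m+\sum_{k=1}^{m-1}\sigma_k\,\sigma_{m-k}\,.
\ee
The integral of the total derivative $\sum_iz_i\p_{z_i}(z_i^mw)$ vanishes. Therefore
\be
\int\prod_i\dd x_i\;w\,\Big[\big(m+\theta(N-m)\big)\sigma_m+\theta\sum_{k=1}^{m-1}\sigma_k\,\sigma_{m-k}
-\theta\sum_{n\neq0}n\,h_n\,\sigma_{m+n}\Big]=0\,.
\ee
An insertion of $\sigma_n$ with $n\neq0$ is produced by $-\theta^{-1}\p_n$, while $\sigma_0=N$. The right hand
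side of \eqref{Coulomb} is thus annihilated by
\be
\Big(-N+m\Big(1-\f1\theta\Big)\Big)\p_m+\f1\theta\sum_{k=1}^{m-1}\p_k\,\p_{m-k}
+\sum_{n\neq0,-m}n\,h_n\,\p_{m+n}+N\theta\,m\,h_{-m}\,.
\ee
This is the operator in \eqref{Ward} at $\ka=-N$ and $\hbar=-1/\theta$.

\end{document}
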